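\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=30mm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\lin}{\lambda_{\rm lin}}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\title{Short Proofs of Global Existence and Sharp Entropy Decay
for a Poisson--Nernst--Planck System with Drag and Steric Effects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hao, Kong, Lam and Liu constructed global finite-energy weak solutions of a
binary Poisson--Nernst--Planck system with steric interactions and interspecies
drag, and determined their entropy decay. We give simpler proofs of their three
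main theorems under the same hypotheses. For existence, we replace the free
energy by its Moreau envelope in the dual of $H^2$. The approximate problem is
then an ordinary differential equation with a locally Lipschitz right-hand side,
and a single limit gives the solution. No time discretization, degree argument,
mass constraint or smoothing of the data is needed. For the long-time behavior,
two integrations by parts replace the arguments by contradiction. They also show
how the decay rate depends on the energy, and how fast the optimal constant
approaches its linearized value.
\end{abstract}

\section{Introduction}

The Poisson--Nernst--Planck (PNP) equations describe ions that diffuse and drift
in their own electric field. Two further effects matter when the ions are
crowded. Their finite size adds a repulsive term to the free energy \cite{HLLE},
and friction between the species couples the fluxes \cite{HHLLL}. Hao, Kong, Lam
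and Liu \cite{HKLL} derived a model containing both effects and developed its
weak solution theory. This paper reaches their main theorems by a shorter route.

\medskip
\noindent\textbf{PNP model with drag and steric effects.}
Let $c=(c_n,c_p)$ be the concentrations, $z=(z_n,z_p)=(-1,1)$ the valences, and
$\rho=z\cdot c$ the charge. With a steric matrix $F$, the free energy is
\[
 E(c)=\int_\Omega\Bigl(h(c)+\frac12|\nabla\phi|^2\Bigr)dx,\qquad
 h(c)=c_n\ln c_n+c_p\ln c_p+\frac12\,c\cdot Fc .
\]
The system reads
\begin{equation}\label{eq:system}
 \partial_tc=\nabla\cdot\bigl(M(c)\nabla\mu\bigr),\qquad
 \mu=Dh(c)+z\phi,\qquad -\Delta\phi=\rho ,
\end{equation}
where the mobility is
\begin{equation}\label{eq:M}
\begin{gathered}
 M(c)=\diag(\chi_n^2,\chi_p^2)+\frac{ab}{\omega}\,c\otimes c,\\
 \omega=\delta+bc_n+ac_p,\qquad
 \chi_n=\sqrt{\delta ac_n/\omega},\qquad \chi_p=\sqrt{\delta bc_p/\omega}.
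\end{gathered}
\end{equation}
Smooth positive solutions lose energy at the rate
\begin{equation}\label{eq:D}
 \cD(c)=\int_\Omega\nabla\mu\cdot M(c)\nabla\mu\,dx .
\end{equation}
Here $\nabla c$, $\nabla\mu$ and $z\nabla\phi:=z\otimes\nabla\phi$ are
$2\times d$ matrices, and the dot is the Euclidean product.

Without drag, global weak solutions were obtained by Hsieh \cite{Hsieh} and by
Hirvonen and J\"ungel \cite{HJ}. The latter paper and \cite{HKLL} follow the
entropy method of \cite{Jungel}, which uses an implicit Euler scheme with a
higher-order regularization. In \cite{HKLL}, each time step involves a semilinear
Poisson problem, a linear elliptic system and the Leray--Schauder theorem. In the
Neumann case it also involves two mass constraints. A discrete Aubin--Lions lemma
gives compactness, and a second limit admits general initial data. The
entropy-production inequality and its sharp constant are then found by
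compactness and contradiction. Hao, Kong and Liu \cite{HKL} recently extended
existence and decay to a Navier--Stokes coupling and to certain semidefinite $F$.
They again use implicit time steps with mass constraints, and they adapt the
compactness proof of the inequality.

Our construction rests on the uniform convexity of $E$ in $L^2$. Let $L$ be the
Riesz map of $H^2$. We solve
\begin{equation}\label{eq:formal}
 \partial_t\bigl(c+\eps^2L\mu\bigr)+\eps L\mu=\nabla\cdot\bigl(M(c)\nabla\mu\bigr).
\end{equation}
The pair $(c,\mu)$, together with $\phi$, is recovered from $u=c+\eps^2L\mu$ by
one convex minimization, and it depends on $u$ in a Lipschitz way. The
Picard--Lindel\"of theorem therefore applies, with the initial value $u(0)=c_0$
unchanged.

Several ingredients are borrowed. Adding a Riesz map under the time derivative is
a classical device for doubly nonlinear equations; see DiBenedetto and Showalter
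\cite{DS}. The minimization is Moreau's proximal map \cite{Moreau}, and the term
$\eps L\mu$ is the usual regularization of \cite{Jungel}. The weak formulation,
the use of a gradient bound with weight $1/\omega$, and the identification of the
limit by strong--weak products come from \cite{HKLL}. The inversion of $Dh$, the
use of the cross term in Lemma~\ref{lem:apriori}, and the sign of
$\int\nabla\rho\cdot\nabla\phi$ appear, without drag, in \cite{HJ}. What we add is
the use of \eqref{eq:formal} for this system and the direct estimates of
Section~\ref{sec:long}. No result of \cite{HKLL,HKL,HJ} is assumed.

\medskip
\noindent\textbf{Main Results.}
The hypotheses are those of \cite{HKLL}.
\begin{itemize}
\item[(A1)] \textbf{Domain.} $\Omega\subset\R^d$, $d\le3$, is a bounded $C^2$
domain, and $\Omega_T=\Omega\times(0,T)$.
\item[(A2)] \textbf{Parameters.} $a,b,\delta>0$, and $F=(f_{ij})$ is symmetric
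with smallest eigenvalue $\alpha>0$.
\item[(A3)] \textbf{Boundary conditions.} The normal fluxes vanish on
$\partial\Omega$. The potential $\phi=\cP\rho$ satisfies either the homogeneous
Dirichlet condition, or the homogeneous Neumann condition with
$\int_\Omega\phi\,dx=0$. The solution operator $\cP$ is bounded from $L^2$ to
$H^2$.
\item[(A4)] \textbf{Initial data.} $c_0\in L^2(\Omega)^2$ is nonnegative. In the
Neumann case its two components have equal mass.
\end{itemize}
The long-time results need one more hypothesis.
\begin{itemize}
\item[(A5)] \textbf{Neumann setting.} The potential satisfies the Neumann
condition, $\Omega$ is connected, and both components of $c_0$ have mean $m>0$.
\end{itemize}

The first theorem contains \cite[Theorem~1.1]{HKLL}. The solution concept and the
fields $A_n,A_p,B$ are recalled in Definition~\ref{def:weak}.

\begin{thm}[Global finite-energy weak solutions]\label{thm:exist}
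Under \textup{(A1)--(A4)}, there is a pair $(c,\phi)$ that is a finite-energy weak
solution of \eqref{eq:system} on $(0,T)$ for every $T>0$. For $s=0$ and for almost
every $s>0$, it satisfies
\begin{equation}\label{eq:SEI}
 E(c(t))+\int_s^t\!\int_\Omega\bigl(|A_n|^2+|A_p|^2+|B|^2\bigr)\,dx\,dt'
 \le E(c(s))\qquad\text{for all }t\ge s .
\end{equation}
\end{thm}

Only $s=0$ is required in \cite{HKLL}. The form \eqref{eq:SEI} was obtained in
\cite{HKL} for the system with fluid coupling.

Under (A5), put $c^\infty=(m,m)$ and $\cH(c)=E(c)-E(c^\infty)$. A \emph{state} is
a nonnegative $c\in W^{1,4/3}(\Omega)^2$ whose components have mean $m$. For a
state, we define $\cD(c)\in[0,\infty]$ by \eqref{eq:D} with the pointwise
convention
\begin{equation}\label{eq:convention}
 \nabla\mu_i:=\frac{\nabla c_i}{c_i}+(F\nabla c)_i+z_i\nabla\phi,\qquad
 \frac{\nabla c_i}{c_i}:=0\quad\text{on }\{c_i=0\}.
\end{equation}
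As in \cite{HKLL}, a state is \emph{admissible} if it lies in
$W^{1,\infty}(\Omega)^2$ and is positive almost everywhere. The next two theorems
contain \cite[Theorems~1.2 and~1.3]{HKLL}.

\begin{thm}[Sublevel inequality and decay]\label{thm:decay}
Under \textup{(A1)--(A5)}, there is $\kappa=\kappa(\Omega,m,a,b,\delta,F)>0$ such
that, for every $E_0>E(c^\infty)$ and every state $c$ with $E(c)\le E_0$,
\begin{equation}\label{eq:EEP}
 \cD(c)\ge\lambda(E_0)\,\cH(c),\qquad
 \lambda(E_0):=\frac{\kappa}{1+\sqrt{E_0-E(c^\infty)}} .
\end{equation}
Let $(c,\phi)$ be a global finite-energy weak solution that satisfies
\eqref{eq:SEI}, or that is a limit of the mass-preserving scheme
\eqref{eq:scheme} of \cite{HKLL}. Then, for every $E_*>E(c_0)$,
\begin{equation}\label{eq:decay}
 \cH(c(t))\le e^{-\lambda(E_*)t}\,\cH(c_0)\qquad\text{for a.e. }t>0 .
\end{equation}
\end{thm}

Let $\Lambda(E_0)$ be the infimum of $\cD(c)/\cH(c)$ over admissible states
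$c\ne c^\infty$ with $E(c)\le E_0$. Let $\nu_1\le\nu_2\le\cdots$ be the positive
Neumann eigenvalues of $-\Delta$, and put $M_0=M(c^\infty)$ and $H_0=m^{-1}I+F$.

\begin{thm}[Sharp small-sublevel limit]\label{thm:sharp}
Assume \textup{(A1)--(A5)}, and set
\[
 \lin=2\inf_{k\ge1}\nu_k\,\lambda_{\min}\bigl(M_0(H_0+\nu_k^{-1}z\otimes z)\bigr).
\]
There is $C>0$ such that, whenever $0<E_0-E(c^\infty)\le1$,
\[
 \lin-C\bigl(E_0-E(c^\infty)\bigr)^{1/5}\le\Lambda(E_0)\le\lin .
\]
In particular, $\Lambda(E_0)\to\lin$ as $E_0\downarrow E(c^\infty)$.
\end{thm}

Section~\ref{sec:exist} proves Theorem~\ref{thm:exist}. Section~\ref{sec:long}
proves Theorems~\ref{thm:decay} and~\ref{thm:sharp}.

\section{Global finite-energy weak solutions}\label{sec:exist}

After fixing the setting, we bound the gradient and the flux by the dissipation.
We then solve \eqref{eq:formal} and let $\eps\to0$. We write $\|\cdot\|_p$ for the
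norm of $L^p(\Omega)$. The letter $C$ denotes constants independent of $\eps$ and
$t$.

\subsection{Preliminaries}

Let $X=L^2(\Omega)^2$, let $X_+$ be its cone of nonnegative elements, and let
$V=H^2(\Omega)^2$. The dual $V'$ is a Hilbert space with inner product
$(u,v)_*=\langle v,L^{-1}u\rangle$, where $L:V\to V'$ is the Riesz map. Since
$d\le3$, the space $V$ embeds in $L^\infty(\Omega)^2$, and densely in
$W^{1,4}(\Omega)^2$. Both embeddings $W^{1,4/3}(\Omega)^2\subset X\subset V'$ are
compact. Ehrling's lemma \cite[Lemma~8]{Simon} thus gives, for each $\theta>0$,
\begin{equation}\label{eq:ehrling}
 \|v\|_2\le\theta\|v\|_{W^{1,4/3}}+C_\theta\|v\|_*
 \qquad\text{for all }v\in W^{1,4/3}(\Omega)^2 .
\end{equation}

In the Neumann case we extend $\cP$ to $L^2(\Omega)$ by letting it vanish on
constants. For either boundary condition we then have
\[
 \int_\Omega\nabla\cP f\cdot\nabla\cP g\,dx=\int_\Omega g\,\cP f\,dx
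 \qquad\text{for all }f,g\in L^2(\Omega),
\]
and $E$ is defined on all of $X_+$ with $\phi=\cP(z\cdot c)$. Charge neutrality
will be recovered in the limit.

\begin{lem}[Free energy and entropy variables]\label{lem:energy}
\textup{(i)} The functional $E$ is continuous and weakly lower semicontinuous on
$X_+$. The difference $E-\frac\alpha2\|\cdot\|_2^2$ is convex and at least
$-|\Omega|$.

\textup{(ii)} For $w\in\R^2$, the function $v\mapsto h(v)-w\cdot v$ has a unique
minimizer $\Gamma(w)$ on $[0,\infty)^2$. The map $\Gamma$ is smooth, takes values
in $(0,\infty)^2$, and satisfies $Dh(\Gamma(w))=w$.
\end{lem}

\begin{proof}
Part (i) holds because $s\ln s$ is convex with $-1/e\le s\ln s\le s^2$, because
$F\ge\alpha I$, and because the electrostatic energy is a bounded nonnegative
quadratic form on $X$. In (ii), the function is strictly convex and coercive. Its
minimizer is interior, since $s\ln s$ has slope $-\infty$ at $0$. As
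$D^2h=\diag(1/c_n,1/c_p)+F\ge\alpha I$, the inverse function theorem gives
smoothness.
\end{proof}

\medskip
\noindent\textbf{Finite-energy weak formulation.}
We use \cite[Definition~3.1]{HKLL}.

\begin{defn}\label{def:weak}
A pair $(c,\phi)$, with $c\ge0$ and $\phi=\cP\rho$ solving $-\Delta\phi=\rho$, is
a finite-energy weak solution on $(0,T)$ if the following hold for $i=n,p$.

\textup{(a)} $c_i\in L^\infty(0,T;L^2(\Omega))$,
$\;c_i,\chi_i\in L^{4/3}(0,T;W^{1,4/3}(\Omega))$, and
$\partial_tc_i\in L^{4/3}(0,T;W^{1,4}(\Omega)')$.

\textup{(b)} The fields
\begin{equation}\label{eq:fields}
\begin{gathered}
 A_i=2\nabla\chi_i+\chi_i\nabla\bigl(\ln\omega+z_i\phi+(Fc)_i\bigr),\\
 B=\sqrt{bc_n/\delta}\,A_n+\sqrt{ac_p/\delta}\,A_p,\qquad
 J_i=-\chi_iA_i-c_i\sqrt{ab/\omega}\,B
\end{gathered}
\end{equation}
satisfy $A_i,B\in L^2(\Omega_T)^d$ and $J_i\in L^{4/3}(\Omega_T)^d$.

\textup{(c)} For all $\varphi\in L^4(0,T;W^{1,4}(\Omega))$,
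\[
 \int_0^T\langle\partial_tc_i,\varphi\rangle\,dt
 =\int_{\Omega_T}J_i\cdot\nabla\varphi\,dx\,dt ,
\]
and $c_i(t)\to c_{i,0}$ in $W^{1,4}(\Omega)'$ as $t\downarrow0$.

\textup{(d)} The inequality in \eqref{eq:SEI} holds for $s=0$ and a.e.\
$t\in(0,T)$, with $c(0)=c_0$.
\end{defn}

Call $c$ \emph{regular} if it lies in $H^1(\Omega)^2$ and takes values in a
compact subset of $(0,\infty)^2$. For such $c$, the chain rule gives
$2\nabla\chi_i=\chi_i\nabla(\ln c_i-\ln\omega)$. By \eqref{eq:M}, the fields
\eqref{eq:fields} then satisfy
\begin{equation}\label{eq:consistent}
 A_i=\chi_i\nabla\mu_i,\qquad J=-M\nabla\mu,\qquad
 |A_n|^2+|A_p|^2+|B|^2=\nabla\mu\cdot M\nabla\mu .
\end{equation}

\subsection{A priori estimates}

The weights $\chi_i$ are bounded. Each entry of $M$ is a polynomial of degree at
most two divided by $\omega$, and $\omega$ is comparable to $1+|c|$ on
$[0,\infty)^2$. Hence $|M|\le C\omega$, and $M$ is globally Lipschitz there. For
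$c\in(0,\infty)^2$, put $K(c)=D^2h(c)^{-1}$, so that $0\le K\le\alpha^{-1}I$.

\begin{lem}[Gradient and flux estimate]\label{lem:apriori}
For $c\in(0,\infty)^2$ and $\xi\in\R^2$,
\begin{equation}\label{eq:pointwise}
 |K\xi|^2+|M\xi|^2\le C\omega\;\xi\cdot M\xi .
\end{equation}
For every regular $c$,
\begin{gather}
 K\nabla\mu=\nabla c+Kz\nabla\phi,\label{eq:identity}\\
 \|K\nabla\mu\|_{4/3}^2+\|M\nabla\mu\|_{4/3}^2\le C\|\omega\|_2\,\cD(c).
 \label{eq:apriori}
\end{gather}
\end{lem}

\begin{proof}
Let $\zeta=K\xi$, so that $\xi_i=\zeta_i/c_i+(F\zeta)_i$. From \eqref{eq:M} and
$(x+y)^2\ge4xy$,
\[
 \frac{\omega\;\xi\cdot M\xi}{\delta\min(a,b)}\ge\sum_ic_i\xi_i^2
 \ge4\,\zeta\cdot F\zeta\ge4\alpha|\zeta|^2 .
\]
Together with $|M\xi|^2\le|M|\,\xi\cdot M\xi$, this gives \eqref{eq:pointwise}.
Multiplying $\nabla\mu=D^2h(c)\nabla c+z\nabla\phi$ by $K$ gives
\eqref{eq:identity}. Finally, \eqref{eq:apriori} follows from
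\eqref{eq:pointwise}, applied to each column of $\nabla\mu$, and H\"older's
inequality $\|fg\|_{4/3}\le\|f\|_4\|g\|_2$ with $f=\sqrt\omega$.
\end{proof}

\subsection{Approximation by the Moreau envelope}

Fix $0<\eps\le1$. For $u\in V'$, define
\[
 E_\eps(u)=\inf_{v\in X_+}\Phi(u,v),\qquad
 \Phi(u,v)=E(v)+\frac1{2\eps^2}\|u-v\|_*^2 .
\]

\begin{lem}[Proximal map]\label{lem:prox}
The infimum is attained at a unique $c=c(u)$. Put
$\mu=\mu(u):=\eps^{-2}L^{-1}(u-c)$. Then:

\textup{(i)} the maps $u\mapsto c\in X$ and $u\mapsto\mu\in V$ are Lipschitz;

\textup{(ii)} $E_\eps$ is continuously differentiable, with derivative $\mu(u)$;

\textup{(iii)} $c$ is regular, and $\mu=Dh(c)+z\phi$ with $\phi=\cP(z\cdot c)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:energy}(i), $\Phi(u,\cdot)$ is continuous and uniformly convex
on the closed convex set $X_+$. It therefore has a unique minimizer $c$, and
\[
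 \Phi(u,v)\ge\Phi(u,c)+\frac\alpha2\|v-c\|_2^2\qquad\text{for all }v\in X_+ .
\]
Take $v=c':=c(u')$, exchange the roles of $u$ and $u'$, and add. This gives
\[
 \alpha\|c-c'\|_2^2\le\eps^{-2}(u-u',c-c')_*
 \le C\eps^{-2}\|u-u'\|_*\|c-c'\|_2 ,
\]
which proves (i). Next,
\[
 E_\eps(u')-E_\eps(u)\le\Phi(u',c)-\Phi(u,c)
 =\langle u'-u,\mu(u)\rangle+\frac1{2\eps^2}\|u'-u\|_*^2 .
\]
Exchanging $u$ and $u'$ and using (i) gives the matching lower bound, up to
$O(\|u'-u\|_*^2)$. This proves (ii).

For (iii), put $w=\mu-z\phi\in V$. The functional
$v\mapsto\Phi(u,v)-\int_\Omega h(v)\,dx$ is quadratic, and its $L^2$ gradient at
$c$ is $-w$. For $v\in X_+$ and $0<\theta<1$, the convexity of $h$ yields
\[
 0\le\Phi\bigl(u,c+\theta(v-c)\bigr)-\Phi(u,c)
 \le\theta\int_\Omega\bigl(h(v)-h(c)-w\cdot(v-c)\bigr)dx+O(\theta^2).
\]
Thus $c$ minimizes $\int_\Omega(h(v)-w\cdot v)\,dx$ over $X_+$. Since $w$ is
bounded, the unique pointwise minimizer $\Gamma(w)$ belongs to $X_+$, so
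$c=\Gamma(w)$. As $w\in H^1\cap L^\infty$, Lemma~\ref{lem:energy}(ii) gives (iii).
\end{proof}

Put $r(u)=(u-c(u))/\eps$. Then $\mu=\eps^{-1}L^{-1}r$ and
$E_\eps(u)=E(c)+\frac12\|r\|_*^2$. The precise form of \eqref{eq:formal} is the
following ordinary differential equation in $V'$, in which $c,\mu,r$ are
evaluated at $u(t)$:
\begin{equation}\label{eq:ODE}
 \langle\dot u,\eta\rangle
 =-\int_\Omega\nabla\eta\cdot M(c)\nabla\mu\,dx-\langle r,\eta\rangle
 \quad\text{for all }\eta\in V,\qquad u(0)=c_0 .
\end{equation}
The term $\langle r,\eta\rangle$ is needed only to reach $s>0$ in \eqref{eq:SEI}.

\begin{lem}[Approximate solutions]\label{lem:ODE}
Problem \eqref{eq:ODE} has a solution $u\in C^1([0,\infty);V')$. For
$0\le s\le t$,
\begin{equation}\label{eq:balance}
 E_\eps(u(t))+\int_s^t\Bigl(\cD(c)+\frac1\eps\|r\|_*^2\Bigr)dt'
 =E_\eps(u(s))\le E(c_0).
\end{equation}
\end{lem}

\begin{proof}
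By Lemma~\ref{lem:prox}(i), the maps $u\mapsto M(c)\in L^2$,
$u\mapsto\nabla\mu\in L^4$ and $u\mapsto r\in V'$ are Lipschitz. Since
$\|\nabla\eta\|_4\le C\|\eta\|_V$, the right-hand side of \eqref{eq:ODE} is
Lipschitz on bounded subsets of $V'$. The Picard--Lindel\"of theorem gives a
solution, which continues as long as it stays bounded.

Take $\eta=\mu$. Parts (ii) and (iii) of Lemma~\ref{lem:prox} give
\[
 \frac d{dt}E_\eps(u)=\langle\dot u,\mu\rangle=-\cD(c)-\frac1\eps\|r\|_*^2 .
\]
Also $E_\eps(c_0)\le\Phi(c_0,c_0)=E(c_0)$, so \eqref{eq:balance} holds. By
Lemma~\ref{lem:energy}(i), it bounds $\|c\|_2$ and $\|r\|_*$. Hence
$u=c+\eps r$ stays bounded, and the solution is global.
\end{proof}

\subsection{Uniform bounds and compactness}

We now mark the approximate solution, and all quantities built from it, with the
index $\eps$. From \eqref{eq:balance},
\begin{equation}\label{eq:bounds}
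 \|c_\eps(t)\|_2+\|r_\eps(t)\|_*\le C,\qquad
 \int_0^\infty\cD(c_\eps)\,dt\le C,\qquad
 \int_0^\infty\|r_\eps\|_*^2\,dt\le C\eps .
\end{equation}
Since $K$ is bounded and $\|\nabla\phi_\eps\|_2\le C$, Lemma~\ref{lem:apriori} and
\eqref{eq:consistent} show that, for every $T$,
\begin{equation}\label{eq:bounds2}
\begin{aligned}
 &A_{i,\eps}\text{ and }B_\eps\text{ are bounded in }L^2(\Omega_T),\\
 &\nabla c_\eps\text{ and }J_\eps\text{ are bounded in }L^2(0,T;L^{4/3}(\Omega)).
\end{aligned}
\end{equation}

\begin{lem}[Compactness]\label{lem:compact}
There are a sequence $\eps\to0$ and a bounded function $c:[0,\infty)\to X_+$ such
that, for every $T$,
\[
 u_\eps\to c\ \text{ in }C([0,T];V'),\qquad
 c_\eps\to c\ \text{ in }L^2(\Omega_T)^2 .
\]
Moreover, $c_\eps(t)\rightharpoonup c(t)$ in $X$ for every $t\ge0$.
\end{lem}

\begin{proof}
By \eqref{eq:ODE}, \eqref{eq:bounds} and \eqref{eq:bounds2}, $\dot u_\eps$ is
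bounded in $L^2(0,T;V')$. The $u_\eps$ are therefore equicontinuous in $V'$. We
have $\|u_\eps(t)-c_\eps(t)\|_*\le C\eps$, and $c_\eps(t)$ lies in a fixed ball of
$X$, which is compact in $V'$. By the Arzel\`a--Ascoli theorem and a diagonal
choice, $u_\eps$ and $c_\eps$ converge along a sequence to a common limit $c$ in
$C([0,T];V')$, for every $T$. The bound in $X$ gives the weak convergence at each
time.

Apply \eqref{eq:ehrling} to $c_\eps-c_{\eps'}$ and use \eqref{eq:bounds2}. This
gives
\[
 \limsup_{\eps,\eps'\to0}\|c_\eps-c_{\eps'}\|_{L^2(\Omega_T)}\le C_T\,\theta
 \qquad\text{for every }\theta>0 .
\]
Hence the sequence is Cauchy in $L^2(\Omega_T)^2$.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Pass to a subsequence along which, for every $T$, the fields in
\eqref{eq:bounds2} converge weakly in the spaces stated there. Call the limits
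$A_i$, $B$, $\nabla c$ and $J$. By (A3),
$\nabla\phi_\eps\to\nabla\phi$ in $L^2(\Omega_T)$, where $\phi=\cP(z\cdot c)$.

\emph{Constitutive relations.}
Let $\beta$ be continuous on $[0,\infty)^2$ with $|\beta|\le C\sqrt\omega$. Since
$c_\eps\to c$ in $L^2(\Omega_T)$, Vitali's theorem gives
$\beta(c_\eps)\to\beta(c)$ in $L^4(\Omega_T)$. Consequently,
$\beta(c_\eps)Z_\eps\to\beta(c)Z$ in distributions whenever
$Z_\eps\rightharpoonup Z$ in $L^{4/3}(\Omega_T)$. Write the first relation in
\eqref{eq:fields} as
\begin{equation}\label{eq:chi}
 2\nabla\chi_i=A_i-\frac{\chi_i}{\omega}\,(b\nabla c_n+a\nabla c_p)
 -\chi_i\bigl(z_i\nabla\phi+(F\nabla c)_i\bigr).
\end{equation}
The coefficients in \eqref{eq:chi} and in the formulas for $B$ and $J_i$ are
constant multiples of $\chi_i$, $\chi_i/\omega$, $\sqrt{c_i}$ and
$c_i/\sqrt\omega$. All of these are functions $\beta$ of the above kind, so the
three relations pass to the limit. The coefficients in \eqref{eq:chi} are
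bounded, and it follows that $\chi_i\in L^2(0,T;W^{1,4/3}(\Omega))$. This proves
(b) and the spatial regularity in (a).

\emph{Equation and initial data.}
Integrate \eqref{eq:ODE} in time and let $\eps\to0$. By \eqref{eq:bounds}, the
term containing $r_\eps$ disappears, and
\[
 \int_\Omega(c(t)-c_0)\cdot\eta\,dx=\int_0^t\!\int_\Omega J\cdot\nabla\eta\,dx\,dt'
 \qquad\text{for all }t\ge0,\ \eta\in V .
\]
By density, this holds for all $\eta\in W^{1,4}(\Omega)^2$. Thus
$c_i\in H^1(0,T;W^{1,4}(\Omega)')$ with $c_i(0)=c_{i,0}$, and (a) and (c) follow.
Constant $\eta$ show that both masses are conserved. In the Neumann case,
$\rho(t)$ therefore has mean zero, and $\phi$ does solve $-\Delta\phi=\rho$.

\emph{Energy inequality.}
By \eqref{eq:balance} and \eqref{eq:consistent},
\[
 E(c_\eps(t))+\int_s^t\!\int_\Omega
 \bigl(|A_{n,\eps}|^2+|A_{p,\eps}|^2+|B_\eps|^2\bigr)\,dx\,dt'
 \le E(c_\eps(s))+\frac12\|r_\eps(s)\|_*^2 .
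\]
The left-hand side is lower semicontinuous under the weak convergences above. For
$s=0$, the right-hand side is at most $E(c_0)$. Along a further subsequence,
$c_\eps(s)\to c(s)$ in $X$ and $r_\eps(s)\to0$ in $V'$ for a.e.\ $s$. For these
$s$, the right-hand side tends to $E(c(s))$. This proves \eqref{eq:SEI}, and with
it (d).
\end{proof}

\section{Long-time behavior and sharp entropy production}\label{sec:long}

From now on we assume (A5), and constants depend only on $\Omega,m,a,b,\delta,F$.
Both the sublevel inequality and its sharp constant come from
\eqref{eq:identity}. We test that identity first with $z\nabla\phi$, and then with
$H_0\nabla\cP(c-c^\infty)$.

\subsection{Sublevel entropy-entropy production}

Let $c$ be a state and put $q=c-c^\infty$. Since $q$ has mean zero,
\begin{equation}\label{eq:H}
 \cH(c)=\int_\Omega\Bigl(\sum_i\Bigl(c_i\ln\frac{c_i}m-c_i+m\Bigr)
 +\frac12\,q\cdot Fq+\frac12|\nabla\phi|^2\Bigr)dx .
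\end{equation}
The bounds $0\le s\ln(s/m)-s+m\le(s-m)^2/m$ and (A3) give
\begin{equation}\label{eq:equiv}
 \frac\alpha2\|q\|_2^2\le\cH(c)\le C\|q\|_2^2 .
\end{equation}

We first extend Lemma~\ref{lem:apriori} to states, which may vanish. We have
$K(c)=(I+\diag(c)F)^{-1}\diag(c)$, and
\[
 \det(I+\diag(c)F)=1+f_{nn}c_n+f_{pp}c_p+c_nc_p\det F\ge1 .
\]
So $K$ extends continuously to $[0,\infty)^2$, where $0\le K\le\alpha^{-1}I$ and
\eqref{eq:pointwise} remain true. Since $\nabla c_i=0$ a.e.\ on $\{c_i=0\}$, the
convention \eqref{eq:convention} gives
\[
 \diag(c)\nabla\mu=(I+\diag(c)F)\nabla c+\diag(c)\,z\nabla\phi .
\]
Hence \eqref{eq:identity} and \eqref{eq:apriori} hold for every state.

\begin{lem}[Dissipation controls the distance to equilibrium]\label{lem:EEP}
Every state satisfies
\[
 \|q\|_{12/5}^2\le C\bigl(1+\sqrt{\cH(c)}\bigr)\cD(c).
\]
\end{lem}

\begin{proof}
We may assume $\cD(c)<\infty$. Put $Z=K\nabla\mu\in L^{4/3}$. Since
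$\nabla\phi\in L^4$, the weak form of the Neumann problem extends by density to
test functions in $W^{1,4/3}$, and in particular to $\rho$. Multiply
\eqref{eq:identity} by $z\nabla\phi$ and use $z\cdot Kz\ge0$:
\[
 \|\rho\|_2^2=\int_\Omega\nabla\rho\cdot\nabla\phi\,dx
 \le\int_\Omega Z\cdot(z\nabla\phi)\,dx
 \le C\|Z\|_{4/3}\|\nabla\phi\|_4\le C\|Z\|_{4/3}\|\rho\|_2 .
\]
Thus $\|\nabla\phi\|_4\le C\|\rho\|_2\le C\|Z\|_{4/3}$. Returning to
\eqref{eq:identity}, we get $\|\nabla c\|_{4/3}\le C\|Z\|_{4/3}$. The
Sobolev--Poincar\'e inequality in dimension $d\le3$ and \eqref{eq:apriori} now
give
\[
 \|q\|_{12/5}^2\le C\|\nabla c\|_{4/3}^2\le C\|\omega\|_2\,\cD(c).
\]
Finally, $\|\omega\|_2\le C(1+\sqrt{\cH(c)})$ by \eqref{eq:equiv}.
\end{proof}

\subsection{Decay of weak solutions}

We recall the scheme of \cite{HKLL}. For a time step $\tau$, its iterates $c^k$
are regular states with $\mu^k=Dh(c^k)+z\phi^k\in H^l(\Omega)^2$, where $l>d/2+1$.
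They satisfy
\begin{equation}\label{eq:scheme}
 \frac1\tau\int_\Omega(c^k-c^{k-1})\cdot\eta\,dx
 +\int_\Omega\nabla\eta\cdot M(c^k)\nabla\mu^k\,dx
 +\eps(\widetilde\mu^k,\eta)_{H^l}=0
\end{equation}
for all $\eta\in H^l(\Omega)^2$ of mean zero, where $\widetilde\mu^k$ is $\mu^k$
minus its mean. The starting values $c^0$ have mean $c^\infty$, and
$E(c^0)\to E(c_0)$ as $\tau,\eps\to0$. A limit of the scheme is a limit in $X$, at
almost every time, of the piecewise constant interpolants.

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
Inequality \eqref{eq:EEP} follows from Lemma~\ref{lem:EEP} and \eqref{eq:equiv}.
Put $\lambda=\lambda(E_*)$.

Suppose first that $c$ is a weak solution satisfying \eqref{eq:SEI}. It conserves
mass, so $c(t)$ is a state with $E(c(t))\le E_*$ for a.e.\ $t$. Differentiating
$\chi_i^2$ gives $2\nabla\chi_i=\chi_i(\nabla c_i/c_i-\nabla\ln\omega)$ on
$\{c_i>0\}$, while $\nabla\chi_i=0$ a.e.\ on $\{c_i=0\}$. Thus
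\eqref{eq:consistent} holds with the convention \eqref{eq:convention}, and the
dissipation in \eqref{eq:SEI} equals $\int_s^t\cD(c)\,dt'$. By \eqref{eq:EEP}, the
function $y(t)=\cH(c(t))$ satisfies
\[
 y(t)+\lambda\int_s^ty\,dt'\le y(s)\qquad\text{for }s\in S,\ t\ge s,
\]
where $S\subset[0,\infty)$ has full measure and contains $0$. In particular,
$y(t')\ge y(t)$ for a.e.\ $t'<t$, and so
\[
 \bigl(1+\lambda(t-s)\bigr)y(t)\le y(s)\qquad\text{for }s\in S,\ t\ge s .
\]
For $t\in S$, iterate this along partitions of $[0,t]$ with nodes in $S$, and let
the mesh tend to zero. This gives \eqref{eq:decay}.

For limits of \eqref{eq:scheme} we argue as in \cite{HKLL}. The choice
$\eta=\widetilde\mu^k$, the equality of the masses and the convexity of $E$ give
$E(c^k)+\tau\cD(c^k)\le E(c^{k-1})$. Once $E(c^0)\le E_*$, inequality
\eqref{eq:EEP} yields $\cH(c^k)\le(1+\tau\lambda)^{-k}\cH(c^0)$. Since $E$ is
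continuous on $X_+$, the limit satisfies \eqref{eq:decay}.
\end{proof}

\subsection{Sharp linearized rate}

The $k$th term in the definition of $\lin$ is the smallest eigenvalue of
$M_0^{1/2}(\nu_kH_0+z\otimes z)M_0^{1/2}$, which is nondecreasing in $k$. Hence
$\lin=2\ell$, where $\ell>0$ is this eigenvalue for $k=1$. In particular,
\begin{equation}\label{eq:ell}
 \ell M_0^{-1}\le\nu_1H_0+z\otimes z .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
\emph{Lower bound.}
Let $c$ be admissible with $\cH=\cH(c)\le1$. We show that
$\cD(c)\ge\lin\cH-C\cH^{6/5}$, and for this we may assume $\cD(c)\le\lin\cH$. Put
\[
 \psi=(\cP q_n,\cP q_p),\qquad Y=H_0\nabla\psi,\qquad
 Q=\int_\Omega\bigl(q\cdot H_0q+|\nabla\phi|^2\bigr)dx .
\]
Then $\phi=z\cdot\psi$ and $\|\nabla\psi\|_4\le C\|q\|_2$. With $N=KM^{-1}K$,
Young's inequality gives
\begin{equation}\label{eq:young}
 \cD(c)\ge2\ell\int_\Omega K\nabla\mu\cdot Y\,dx-\ell^2\int_\Omega Y\cdot NY\,dx .
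\end{equation}
The matrices $K$ and $N$ are smooth near $c^\infty$. Moreover, $K$ is bounded, and
$|N|=|KM^{-1/2}|^2\le C\omega$ in operator norm by \eqref{eq:pointwise}.
Therefore, on all of $(0,\infty)^2$,
\[
 |K(c)-H_0^{-1}|+|N(c)-H_0^{-1}M_0^{-1}H_0^{-1}|\le C|c-c^\infty| .
\]
Below, freezing these coefficients at $c^\infty$ thus costs at most
$C\int_\Omega|q||\nabla\psi|^2dx\le C\|q\|_2^3$.

By \eqref{eq:identity} and $\int\nabla q\cdot H_0\nabla\psi=\int q\cdot H_0q$,
\[
 \int_\Omega K\nabla\mu\cdot Y\,dx\ge Q-C\|q\|_2^3 .
\]
For $f$ of mean zero we have $\nu_1\|\nabla\cP f\|_2^2\le\|f\|_2^2$. Apply this to
the components of $H_0^{1/2}q$ and use \eqref{eq:ell}:
\[
 \ell\int_\Omega Y\cdot NY\,dx
 \le\int_\Omega\nabla\psi\cdot(\nu_1H_0+z\otimes z)\nabla\psi\,dx+C\|q\|_2^3
 \le Q+C\|q\|_2^3 .
\]
Inserting both estimates in \eqref{eq:young}, and using \eqref{eq:equiv}, gives
\begin{equation}\label{eq:DQ}
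 \cD(c)\ge\ell Q-C\cH^{3/2}.
\end{equation}

It remains to compare $Q$ with $\cH$. For all $s\ge0$,
\[
 s\ln\frac sm-s+m\le\frac{(s-m)^2}{2m}+C|s-m|^{12/5}.
\]
For $s\ge m$, this holds without the last term, because the second derivative of
the left-hand side is at most $1/m$. On $[0,m]$, it follows from Taylor's formula
at $m$ and continuity. By \eqref{eq:H}, Lemma~\ref{lem:EEP} and
$\cD(c)\le\lin\cH$,
\[
 \cH\le\frac Q2+C\|q\|_{12/5}^{12/5}\le\frac Q2+C\cH^{6/5}.
\]
Together with \eqref{eq:DQ}, this gives $\cD(c)\ge2\ell\cH-C\cH^{6/5}$, as
claimed.

\emph{Upper bound.}
As in \cite{HKLL}, we test with a single mode. Let $e$ be a Neumann eigenfunction
for $\nu_1$ with $\|e\|_2=1$. On a $C^2$ domain, a weak Neumann solution with
right-hand side in $L^p$, $2\le p<\infty$, belongs to $W^{2,p}$
\cite[Section~2.4]{Grisvard}. Since $e\in H^2\subset L^6$, we get
$e\in W^{2,6}\subset W^{1,\infty}$.

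Put $G=H_0+\nu_1^{-1}z\otimes z$, and choose $\xi\ne0$ with
$\nu_1M_0G\xi=\ell\xi$. For small $s>0$, the state $c^s=c^\infty+se\,\xi$ is
admissible, and its potential is $s\nu_1^{-1}(z\cdot\xi)e$. Taylor expansion gives
\[
 \cH(c^s)=\frac{s^2}2\,\xi\cdot G\xi+O(s^3),\qquad
 \cD(c^s)=s^2\nu_1\,G\xi\cdot M_0G\xi+O(s^3)=s^2\ell\,\xi\cdot G\xi+O(s^3).
\]
As $s\to0$, we have $\cH(c^s)\to0$ and $\cD(c^s)/\cH(c^s)\to2\ell$. Hence
$\Lambda(E_0)\le\lin$ for every $E_0>E(c^\infty)$.
\end{proof}

\section{Conclusion}

The positivity of $F$ does two things in these proofs. It makes the proximal map
Lipschitz, which reduces the approximate problem to an ordinary differential
equation. It also gives \eqref{eq:pointwise}, from which the compactness, the
sublevel inequality and its sharp constant follow.

Both uses depend on $\alpha>0$, so the argument as written does not cover the
semidefinite matrices of \cite{HKL}. We have not revisited the rank-one
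proposition or the stability of strong solutions in \cite{HKLL}. Nor do we claim
exponential decay for an arbitrary weak solution whose energy inequality is known
only from time zero.

\end{document}
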